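\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The spherical cap conjecture for immersed disks\\ via Fenchel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Espinar and of Maximo and Nunes that
an immersed disk of nonzero constant mean curvature spanning a circle is a
spherical cap: we interchange the principal curvatures and apply Fenchel's
inequality to the boundary of the resulting disk.
\end{abstract}

\section{Introduction}

In 1984 R. Gulliver and R. Kusner \cite[Problem 1.4]{Brothers} raised the
question of whether an immersed disk of nonzero constant mean curvature
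spanning a circle must be a spherical cap. The affirmative answer was obtained
in September 2026 by J. M. Espinar \cite{Espinar} and, independently, by
D. Maximo and I. Nunes \cite{MN}. This note gives a simpler proof of their
result.

\begin{quote}
{\bf Theorem A.} \emph{Suppose that $X:\Sigma\to\R^3$ is an immersion of a
compact disk, smooth and of rank two up to the boundary, whose mean curvature
is a constant $H\neq0$. If $X|_{\partial\Sigma}$ is a diffeomorphism onto a
circle $\Gamma$, then $X$ embeds $\Sigma$ as a closed cap in a sphere of
radius $1/|H|$.}
\end{quote}

The examples of N. Kapouleas \cite{Kapouleas} show that some restriction on
the topology is needed. Before 2026 the theorem was known under additional
assumptions. For instance, F. Brito and R. S\'a Earp \cite{BS} treated circles
of radius $1/|H|$, R. L\'opez and S. Montiel \cite{LM} disks with no more area
than the large cap, and L. J. Al\'ias, R. L\'opez and B. Palmer \cite{ALP}
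stable disks.

Both proofs of the general case show that the flux formula forces equality in
a sharp inequality along the boundary. Espinar passes to the Lawson cousin of
$X$ in the unit quaternions. He multiplies its boundary by the lift of a
rotating frame and obtains a path with antipodal endpoints, whose length is at
least $\pi$. Maximo and Nunes take a primitive of the force form, compute the
signed area of a projection of its boundary from two integral identities on
$\Sigma$, and apply Hurwitz's isoperimetric inequality. R. L\'opez
\cite{Lopez} has carried the second method to $\mathbb S^3$ and $\mathbb H^3$,
and A. Bueno \cite{Bueno} the first to the spaces $\mathbb E(\kappa,\tau)$.

Our argument is the following. Let $\Gamma$ have radius one, and let $k_n$ be
its normal curvature in the surface. By Bonnet's theorem, the disk has a
second isometric immersion in $\R^3$ with the two principal curvatures
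interchanged. The curvature $\kappa^*$ of the new boundary satisfies
\[
 (\kappa^*)^2=1+4H(H-k_n).
\]
The mean of $(\kappa^*)^2$ is $1$ by the flux formula, and the mean of
$\kappa^*$ is at least $1$ by Fenchel's inequality. Hence $\kappa^*\equiv1$
and $k_n\equiv H$. The boundary is then umbilical, and the Hopf differential
vanishes.

The plan of comparing a length with an energy fixed by the flux is Espinar's,
and \cite{Espinar} is the work closest to ours. The second immersion is a
member of Bonnet's classical associated family; see
\cite[Section 12]{Lawson}. What we add is the observation that the required
estimate is Fenchel's inequality for this immersion (see
Remark~\ref{rem:comparison}). This removes the quaternions, the cousin in
$\mathbb S^3$ and the change of frame of \cite{Espinar}, and it needs neither
the integral identities nor the Fourier series of \cite{MN}.

Section~\ref{sec:prelim} collects the classical tools. The new step is
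Section~\ref{sec:boundary}. Section~\ref{sec:cap} completes the proof by
standard arguments, which we write out.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is as in Theorem A. We identify $\Sigma$ with the closed unit
disk of $\mathbb C$. After a translation and a homothety, $\Gamma$ has radius
one and is centered at the origin, so $\partial\Sigma$ has length $2\pi$.

\subsection{Conventions}
We write $N$ for the unit normal, $I$ for the induced metric, $\nabla$ and $K$
for its connection and curvature, and $S$ for the shape operator, with
$dN=-dX\circ S$ and $\tr S=2H$. A regular curve in $\Sigma$ with unit tangent
$t$ has normal curvature $k_n=I(St,t)$ and a geodesic curvature $k_g$ that
depends only on $I$. Its image in $\R^3$ has curvature
$\sqrt{k_g^2+k_n^2}$.

\subsection{The theorems of Bonnet and Fenchel}
The first tool is the fundamental theorem of surface theory
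\cite[Chapter VII, Section 7]{KN}.

\begin{quote}
{\bf Bonnet's theorem.} \emph{On a simply connected Riemannian surface without
boundary, let $A$ be a smooth field of self-adjoint endomorphisms satisfying
the Gauss equation $\det A=K$ and the Codazzi equation
$(\nabla_UA)V=(\nabla_VA)U$. Then $A$ is the shape operator of an isometric
immersion of the surface into $\R^3$.}
\end{quote}

The second is due to W. Fenchel \cite{Fenchel}. Its equality case will not be
needed.

\begin{quote}
{\bf Fenchel's inequality.} \emph{A smooth regular closed curve in $\R^3$,
simple or not, has total curvature at least $2\pi$.}
\end{quote}

We recall the reason (cf.\ \cite{Horn}). The total curvature is the length of
the closed spherical curve traced by the unit tangent $T$. If it were less
than $2\pi$, take points $P,Q$ dividing that curve into two arcs of equal
length. The angles from any value of $T$ to $P$ and to $Q$ would add up to
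less than $\pi$. Thus $\langle T,P+Q\rangle>0$ everywhere, contradicting
$\int T\,ds=0$.

\subsection{The boundary data and the flux}
Along $\partial\Sigma$, let a prime denote the derivative with respect to the
arclength $s$, and put $T=X'=dX(t)$. Since $X$ describes a unit circle about
the origin, $T'=-X$, the vector $e=X\times T$ is constant, and $\{X,T,e\}$ is
orthonormal. In particular
\begin{equation}\label{eq:data}
 k_n=\langle T',N\rangle=-\langle X,N\rangle,\qquad k_g^2+k_n^2=1 .
\end{equation}

The next lemma is the well-known flux formula \cite{KKS,BS} for a circle. The
one-form in its proof is the force form, used for this problem in \cite{LM}.

\begin{lemma}\label{lem:flux}
$\displaystyle\int_{\partial\Sigma}(H-k_n)\,ds=0$.
\end{lemma}

\begin{proof}
Let $\omega=(N+HX)\times dX$. As $H$ is constant,
$d(N+HX)=dX\circ(H\,\Id-S)$. On a positive orthonormal basis $E_1,E_2$ of
principal directions, with principal curvatures $\kappa_1,\kappa_2$, this
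gives
\[
 d\omega(E_1,E_2)=(H-\kappa_1)N+(H-\kappa_2)N=0 .
\]
So $\int_{\partial\Sigma}\omega=0$ by Stokes' theorem. The component of the
integrand along $e$ is
\[
 \langle(N+HX)\times T,X\times T\rangle=\langle N+HX,X\rangle=H-k_n .\qedhere
\]
\end{proof}

\section{The boundary lemma}\label{sec:boundary}

The topology of $\Sigma$ enters here, through Bonnet's theorem. We apply that
theorem on the open disk and reach the boundary by a limit, so the second
immersion never has to be extended to $\partial\Sigma$.

\begin{lemma}\label{lem:boundary}
$S=H\,\Id$ at every point of $\partial\Sigma$.
\end{lemma}

\begin{proof}
Set
\[
 S^*:=2H\,\Id-S .
\]
This self-adjoint field has the eigenvalues of $S$, interchanged, so
$\det S^*=K$. It satisfies the Codazzi equation because
$\nabla S^*=-\nabla S$. By Bonnet's theorem there is an immersion $X^*$ of the
open disk into $\R^3$ with metric $I$ and shape operator $S^*$.

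Along each circle $c_\rho=\{|z|=\rho\}\subset\Sigma$, $0<\rho\leq1$, define
\[
 \kappa^*:=\sqrt{k_g^2+(2H-k_n)^2},
\]
where $k_g$ and $k_n$ are the curvatures of $c_\rho$ with respect to $X$. For
$\rho<1$ this is the curvature of the closed curve $X^*|_{c_\rho}$, so
$\int_{c_\rho}\kappa^*\,ds\geq2\pi$ by Fenchel's inequality. The integral is
computed from $X$ alone, which is a smooth immersion of the closed disk, and
it is therefore continuous in $\rho\in(0,1]$. Hence
\begin{equation}\label{eq:fenchel}
 \int_{\partial\Sigma}\kappa^*\,ds\geq2\pi .
\end{equation}

On $\partial\Sigma$, \eqref{eq:data} gives
\begin{equation}\label{eq:square}
 (\kappa^*)^2=1+4H(H-k_n),
\end{equation}
so $\int_{\partial\Sigma}(\kappa^*)^2\,ds=2\pi$ by Lemma~\ref{lem:flux}.
With \eqref{eq:fenchel} we obtain
\[
 \int_{\partial\Sigma}(\kappa^*-1)^2\,ds
 =4\pi-2\int_{\partial\Sigma}\kappa^*\,ds\leq0 .
\]
Thus $\kappa^*\equiv1$ on $\partial\Sigma$. Since $H\neq0$, \eqref{eq:square}
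yields $k_n\equiv H$.

By \eqref{eq:data}, along the boundary we now have $N=-HX+\lambda e$ with
$\lambda^2=1-H^2$. The function $\lambda$ is continuous, hence constant.
Differentiating gives $N'=-HT$, that is, $St=Ht$. The other eigenvalue of $S$
is also $H$, because $\tr S=2H$.
\end{proof}

\begin{remark}\label{rem:comparison}
In the notation of \cite[Lemma 3.1]{Espinar}, where $H=1$ and $\Gamma$ has
radius $r$, one has $k_n=-b/r$, and the auxiliary path $p$ in $\mathbb S^3$
satisfies $|p'|^2=1+b/r+1/(4r^2)$. This equals $(\kappa^*)^2/4$. Espinar's
bound $\int|p'|\,ds\geq\pi$ is therefore the same inequality as
\eqref{eq:fenchel}, reached by a different route.
\end{remark}

\section{Proof of Theorem A}\label{sec:cap}

We first show that the whole disk is umbilical, using the Hopf differential as
in \cite{Nitsche} and \cite[Section 4]{MN}. In a conformal coordinate $w$ this
differential is $Q\,dw^2$, with $Q=\langle X_{ww},N\rangle$. It vanishes
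exactly at the umbilics, and it is holomorphic in the interior of $\Sigma$
since $H$ is constant \cite{Hopf}.

Extend $I$ smoothly past a boundary point, and take a conformal coordinate on
a small open disk $D$ around that point. Put $Q=0$ on $D\setminus\Sigma$. By
Lemma~\ref{lem:boundary}, $Q$ is continuous on $D$. It is holomorphic off the
smooth curve $D\cap\partial\Sigma$, hence on all of $D$ by Morera's theorem.
The identity theorem shows that the Hopf differential vanishes on $D$, and
then on all of $\Sigma$. Therefore $S\equiv H\,\Id$, the map $X+N/H$ is
constant, and $X$ takes values in a sphere $\mathcal S$ of radius $1/|H|$.

To see that $X$ is an embedding we attach the missing cap, a device also used
in \cite[Section 4.1]{Bueno}. The circle $\Gamma$ divides $\mathcal S$ into
two closed caps. The inward conormal of $X$ is tangent to $\mathcal S$ and
normal to $\Gamma$, so by continuity it points into the same cap $C$ all along
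$\Gamma$. Glue the other cap $C'$ to $\Sigma$ by the diffeomorphism
$X|_{\partial\Sigma}$. This produces a closed connected surface $M$ and a map
$F:M\to\mathcal S$, equal to $X$ on $\Sigma$ and to the inclusion on $C'$.

The map $F$ is a local homeomorphism. This is clear away from the seam. At a
point $x$ of the seam $dX$ has rank two, so $X$ maps a neighborhood of $x$ in
$\Sigma$ homeomorphically onto a neighborhood of $X(x)$ in $C$, while $C'$
supplies the other side of $\Gamma$. Since $M$ is compact, $F$ is a covering,
and since $\mathcal S$ is simply connected, $F$ is a homeomorphism. Hence $X$
is an injective immersion of the compact disk with image $C$, that is, an
embedding onto a closed cap of $\mathcal S$. \qed

\section*{Use of AI tools}
This note, including its proof, was produced by an AI system (Claude,
Anthropic). It has not been checked with a proof assistant.

\end{document}
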